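\documentclass{siamltex}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bTheta}{\mathbf{\Theta}}
\newcommand{\bOmega}{\mathbf{\Omega}}
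\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}\,}
\newcommand{\range}{\mathrm{range}}
\providecommand{\rank}{\mathrm{rank}}
\providecommand{\diag}{\mathrm{diag}}

\title{Convergence of Block Krylov Spaces to\\ Dominant Subspaces for Every Block Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the principal angles between the $k$-dimensional dominant left singular space of a real
matrix $\bA$ and a block Krylov space whose starting guess has any number $s$ of columns.
A deterministic bound, in terms of a $k\times k$ Pick matrix, holds under a condition that is
necessary for convergence. For Gaussian starting guesses we deduce that accuracy $\epsilon$ is reached after
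$O\bigl(k/s+(\Lambda+\ln(n/\epsilon))/\sqrt{\gamma}\bigr)$ iterations. Here $\gamma\leq 1$ is the gap below
the $k$th singular value, $\Lambda=O(\min\{(k/s)\ln(2/\Delta),\,1/\Delta\})$, and $\Delta$ is
the smallest relative gap between dominant singular values that are $s$ positions apart.
Neither the condition number nor the gaps between adjacent dominant singular values enter.
For small $\Delta$ the count is optimal up to a constant factor.
The corresponding bounds for low-rank approximation prove, and strengthen, the iteration counts
conjectured by Chen, Epperly, Meyer, Musco and Rao.
The proofs rest on tangential interpolation in the unit disk.
\end{abstract}

\begin{AM}
15A18, 30E05, 65F15, 68W20.
\end{AM}

\section{Introduction}\label{s_intro}
Drineas, Ipsen, Kontopoulou and Magdon-Ismail \cite[Theorem 2.1]{DIKM} bounded the angles between a
block Krylov space and the dominant left singular space $\range(\bU_k)$ of $\bA\in\real^{m\times n}$.
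Their theorem requires that the starting guess $\bX\in\real^{n\times s}$ satisfy
$\rank(\bV_k^T\bX)=k$, where $\bV_k$ holds the dominant right singular vectors. This forces $s\geq k$,
and they asked whether the requirement can be relaxed \cite[Section 8]{DIKM}.

\subsubsection*{Small blocks versus clusters}
A block with $s$ columns sees at most $s$ copies of a singular value. Thus one expects that clusters of up to $s$
singular values are harmless, and that only the gaps between $\sigma_i$ and $\sigma_{i+s}$ matter.
The known results for $s<k$ confirm this only in part. Meyer, Musco and Musco \cite{MMM24}
have a bound in terms of these gaps, but it needs on the order of $k-s$ iterations rather than $k/s$.
Chen, Epperly, Meyer, Musco and Rao \cite{CEMMR} reach $k/s$, but their bound involves the gaps
between adjacent singular values and the condition number of the dominant block. They
conjectured that both defects can be removed. Shao \cite{Shao25} has a bound with the expected gaps,
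which contains two random quantities whose size is the subject of another conjecture.

\subsubsection*{This paper}
We replace the rank requirement by the weakest possible one, and we estimate the resulting bound
for Gaussian $\bX$ without either defect. Three observations drive the analysis.
First, approximation from the Krylov space reduces to an interpolation problem for $\real^s$-valued
functions in the unit disk. Second, a determinant argument shows that each interpolation condition costs only
the $s$th root of what it costs in the scalar case. Third, a scalar function with about $2k/s$ well-placed zeros
neutralizes all clusters at once. Like \cite{DIKM} we assume exact arithmetic, but we make no assumption on the
dimension of the Krylov space.

\subsubsection*{Overview}
Section~\ref{s_results} states the results, and Section~\ref{s_lit} relates them to the literature.
Section~\ref{s_aux} collects the tools. The proofs occupy Sections \ref{s_p1}--\ref{s_p5},
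and Section~\ref{s_conc} lists what remains open.

\section{Results}\label{s_results}
We fix the notation (Section~\ref{s_setting}) and present angle bounds for arbitrary starting guesses
(Section~\ref{s_angle}) and Gaussian ones (Section~\ref{s_gauss}). These are followed by
low-rank approximations (Section~\ref{s_lowrank}), a bound at minimal depth
(Section~\ref{s_depth}), and a lower bound (Section~\ref{s_lower}).

\subsection{Setting}\label{s_setting}
Let $\bA=\bU\bSigma\bV^T\in\real^{m\times n}$ be a full SVD, with singular values
$\sigma_1\geq\sigma_2\geq\cdots$ and left singular vectors $\bu_i$. For $1\leq k<\rank(\bA)$, the subscript
$k$ marks the dominant part of each factor and the subscript $\perp$ the remaining part.
Given $\bX\in\real^{n\times s}$ with $1\leq s\leq \min\{m,n\}$, let $\cP_q$ be the orthogonal projector onto
$$\cK_q\equiv\range\begin{pmatrix}\bA\bX&(\bA\bA^T)\bA\bX&\cdots&(\bA\bA^T)^q\bA\bX\end{pmatrix}.$$
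Distances are measured by
$\|\sin\bTheta(\cK_q,\bU_k)\|_{2,F}=\|(\bI-\cP_q)\bU_k\|_{2,F}$.
The rows of $\bV^T\bX$ are $\bx_1^T,\ldots,\bx_n^T$, and $\bX_k\equiv\bV_k^T\bX$.
A matrix is called \textit{Gaussian} if its entries are independent standard normal variables.
If $\bX$ is Gaussian, then so is $\bV^T\bX$.

In Sections \ref{s_angle} and~\ref{s_gauss} we assume
$\gamma\equiv(\sigma_k-\sigma_{k+1})/\sigma_{k+1}>0$ and set $\tau=\sigma_{k+1}$.
The dominant singular values are mapped to \textit{nodes} $0<z_1\leq\cdots\leq z_k<1$ by
\begin{equation}\label{e_nodes}
\sigma_i=\tau\cosh\alpha_i,\qquad \alpha_i>0,\qquad z_i\equiv e^{-2\alpha_i},\qquad
\bZ\equiv\diag(z_1,\ldots,z_k).
\end{equation}
From $\cosh\alpha_k=1+\gamma$ we get $\min\{\sqrt{\gamma},1\}\leq\alpha_k\leq\sqrt{2\gamma}$.
The \textit{Pick matrix} of the starting guess is
\begin{equation}\label{e_pick}
\bPi\equiv\sum_{\nu=0}^{\infty}\bZ^{\nu}\bX_k\bX_k^T\bZ^{\nu}
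=\left(\frac{\bx_i^T\bx_j}{1-z_iz_j}\right)_{1\leq i,j\leq k}.
\end{equation}
Finally, abbreviate $\omega_q\equiv\bigl(4(q+1)+z_k/(1-z_k^2)\bigr)^{1/2}$.

\subsection{Krylov space angles}\label{s_angle}
The first theorem is deterministic and covers every starting guess.

\begin{theorem}\label{t_1}
The matrix $\bPi$ is nonsingular if and only if, for every $\sigma$, the vectors $\bx_i$ with
$i\leq k$ and $\sigma_i=\sigma$ are linearly independent.
If $\bPi$ is singular, then $\|\sin\bTheta(\cK_q,\bU_k)\|_2=1$ for all $q$. Otherwise, for all $q\geq0$ and
all matrices $\bC$ with $k$ rows,
$$\|(\bI-\cP_q)\,\bU_k\bC\|_{2,F}\leq\omega_q\,\|\bX\|_2\,\|\bPi^{-1/2}\bZ^{q+1/2}\,\bC\|_{2,F}.$$
\end{theorem}

\begin{proof}
See Section~\ref{s_p1}.
\end{proof}
\medskip

The choice $\bC=\bI$ bounds $\|\sin\bTheta(\cK_q,\bU_k)\|_{2,F}$, a column of the identity bounds the angle
to a single vector $\bu_j$, and $\bC=\bSigma_k$ bounds the part of the best rank-$k$ approximation
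that lies outside $\cK_q$.

Suppose that $\bX$ has orthonormal columns and $\rank(\bX_k)=k$, and let $\theta$ be the largest
angle between $\range(\bX)$ and $\range(\bV_k)$. Since $\bPi\succeq\bX_k\bX_k^T$, Theorem~\ref{t_1} gives
$\|\sin\bTheta(\cK_q,\bU_k)\|_2\leq\omega_q\,e^{-(2q+1)\alpha_k}/\cos\theta$.
This is the Chebyshev rate of \cite{DIKM}, at the price of $\omega_q/\cos\theta$ in place of a multiple of
$\tan\theta$. The gain is that $\bPi$ remains nonsingular when $\bX_k\bX_k^T$ does not.

\subsection{Gaussian starting guesses}\label{s_gauss}
For $i,j\leq k$ define the relative distance
$$g_{ij}\equiv1-\frac{\min\{\sigma_i^2,\sigma_j^2\}}{\max\{\sigma_i^2,\sigma_j^2\}},$$
and let $g_j(1)\leq\cdots\leq g_j(k-1)$ be the numbers $g_{ij}$, $i\neq j$, in increasing order.
With $p\equiv\lceil s/2\rceil$, set $t\equiv0$ and $G_j\equiv1$ if $k\leq s$, and otherwise
\begin{equation}\label{e_G}
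t\equiv1+\left\lfloor\frac{k-s}{p}\right\rfloor<\frac{2k}{s},\qquad
G_j\equiv g_j(s)\,\prod_{r=0}^{t-2}g_j(s+rp).
\end{equation}
Thus $G_j$ is a product of $t$ distances, and it ignores the $s-1$ nearest neighbors of $\sigma_j$.
For a failure probability $0<\delta<1$, put $c\equiv91\,k^4s\sqrt{n}\,\delta^{-5/2}$.
The following is our main result.

\begin{theorem}\label{t_2}
Let $\bX$ be Gaussian, and let no value occur more than $s$ times among $\sigma_1,\ldots,\sigma_k$.
With probability at least $1-\delta$, for all $q\geq0$,
$$|\sin\bTheta(\cK_q,\bu_j)|\leq c\,\omega_q\,\frac{z_j^{\,q-t+1/2}}{G_j},\qquad1\leq j\leq k,$$
and $\|\sin\bTheta(\cK_q,\bU_k)\|_F$ is at most the largest of these $k$ bounds.

If $\sigma_1,\ldots,\sigma_k$ are distinct, then the statement also holds with $t=(k-1)/s$ and
$G_j=\prod_{i\neq j}g_{ij}^{1/s}$.
\end{theorem}

\begin{proof}
See Section~\ref{s_p2}.
\end{proof}
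\medskip

By Theorem~\ref{t_1}, the assumption on multiplicities is necessary for convergence to $\range(\bU_k)$.
Compared with a block of size $k$, a small block delays the convergence by $t$ steps and divides the bound by $G_j$.
To obtain an iteration count, introduce the \textit{gap of order $s$} and an associated cost,
\begin{equation}\label{e_Delta}
\Delta_k\equiv\min_{1\leq i\leq k-s}\frac{\sigma_i^2-\sigma_{i+s}^2}{\sigma_i^2},\qquad
\Lambda_k\equiv\min\left\{\frac{2k}{s}\,\ln\frac{5}{\Delta_k},\ \frac{14}{\Delta_k}\right\},
\end{equation}
where $\Delta_k\equiv1$ if $k\leq s$.

\begin{corollary}\label{c_angle}
Let $\bX$ be Gaussian, $\Delta_k>0$, and $0<\epsilon<1$. With probability at least $1-\delta$, we have
$\|\sin\bTheta(\cK_q,\bU_k)\|_F\leq\epsilon$ for all
$$q\geq\max\left\{\frac{4k}{s},\ \frac{2\,(\Lambda_k+\ln(3c/\epsilon))}{\min\{\sqrt{\gamma},1\}}\right\}.$$
\end{corollary}

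\begin{proof}
See Section~\ref{s_p3}.
\end{proof}

\subsection{Approximations from a Krylov space}\label{s_lowrank}
Now drop the assumption $\gamma>0$. Let $\hat\bU_k=(\hat\bu_1\ \cdots\ \hat\bu_k)$ hold the $k$ dominant
left singular vectors of $\cP_q\bA$, as in the proto-algorithm of \cite{DIKM}, and let
$\bA_k=\bU_k\bSigma_k\bV_k^T$. The standard goal \cite{MM15} is
\begin{equation}\label{e_lra}
\begin{aligned}
\|\bA-\hat\bU_k\hat\bU_k^T\bA\|_{2,F}&\leq(1+\epsilon)\,\|\bA-\bA_k\|_{2,F},\\
\bigl|\,\|\hat\bu_i^T\bA\|_2^2-\sigma_i^2\,\bigr|&\leq\epsilon\,\sigma_{k+1}^2,\qquad1\leq i\leq k.
\end{aligned}
\end{equation}

\begin{theorem}\label{t_3}
Let $\bX$ be Gaussian and $0<\epsilon,\delta<1$. Choose either
\begin{enumerate}
\item[{\rm(a)}] $\ell=k$ and $\eta=\epsilon$, or
\item[{\rm(b)}] $k<\ell\leq\rank(\bA)$ and $\eta=1-\sigma_{\ell}^2/\sigma_k^2>0$,
\end{enumerate}
and assume $\Delta_{\ell}>0$. There is an absolute constant $C$ such that {\rm(\ref{e_lra})} holds with
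probability at least $1-\delta$ whenever
$$q\geq C\left(\frac{\ell}{s}+\frac{1}{\sqrt{\eta}}\left(\Lambda_{\ell}+\ln\frac{mn}{\delta\epsilon}\right)\right).$$
The same is true if the starting block $\bA\bX$ is replaced by a Gaussian $\bOmega\in\real^{m\times s}$.
\end{theorem}

\begin{proof}
See Section~\ref{s_p3}.
\end{proof}
\medskip

The first term in the definition of $\Lambda_{\ell}$ gives the iteration counts conjectured in
\cite[Section 5]{CEMMR}. The second term goes further. If $\Delta_k$ is bounded away from zero, then
$O(k+s\,\epsilon^{-1/2}\ln(mn/(\delta\epsilon)))$ matrix-vector products suffice, so that $k$ is no longer
multiplied by $\epsilon^{-1/2}$.

\subsection{The smallest possible depth}\label{s_depth}
A Krylov space needs $d\equiv\lceil k/s\rceil$ blocks before its dimension can reach $k$.
The next theorem shows that $d$ blocks already have a controlled overlap with the target.
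We state it for symmetric matrices, as in \cite{Shao25}.

\begin{theorem}\label{t_4}
Let $\bH\in\real^{n\times n}$ be symmetric, with spectrum in an interval of length $D>0$.
Let $\lambda_1,\ldots,\lambda_k$ be any $k$ of its eigenvalues, with orthonormal eigenvectors $\bV_k$.
Assume that $0<\eta\leq1$ and that, for each $j\leq k$, at most $s-1$ other indices $i\leq k$ satisfy
$|\lambda_i-\lambda_j|<\eta D$. If $\bX$ is Gaussian, then with probability at least $1-\delta$ the space
$\cK\equiv\range(\bX\ \ \bH\bX\ \cdots\ \bH^{d-1}\bX)$ satisfies
$$\|\tan\bTheta(\cK,\bV_k)\|_F\leq\frac{4k^2\sqrt{n}}{\delta^2}\left(\frac{4k^2\sqrt{s}}{\eta}\right)^{d-1}.$$
For $\bH=\bA^T\bA$ and its $k$ largest eigenvalues, the bound also holds for
$\|\tan\bTheta(\cK_{d-1},\bU_k)\|_F$.
\end{theorem}

\begin{proof}
See Section~\ref{s_p4}.
\end{proof}

\subsection{A lower bound}\label{s_lower}
The product of $k/s$, $\ln(1/\Delta_k)$ and $\gamma^{-1/2}$ in Corollary~\ref{c_angle} cannot be avoided.

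\begin{theorem}\label{t_5}
Let $s<k$, $0<\gamma\leq1$, $0<\Delta\leq(\gamma s/(2k))^2$, and $0<\epsilon,\delta<1$.
There is a square matrix $\bA$ with $\sigma_k=(1+\gamma)\sigma_{k+1}$ and $\Delta_k\geq\Delta$, of order
polynomial in $k$, $1/\gamma$, $1/\epsilon$, $1/\delta$ and $\ln(1/\Delta)$, with the following property.
If $\bX$ is Gaussian, then with probability at least $1-\delta$,
$$\|\sin\bTheta(\cK_q,\bU_k)\|_2^2\geq1-\epsilon^2\qquad\text{whenever}\qquad
2q+1\leq\frac{k\,\ln(1/\Delta)}{12\,s\sqrt{\gamma}}.$$
\end{theorem}

\begin{proof}
See Section~\ref{s_p5}.
\end{proof}
\medskip

For fixed $\epsilon$ and $\delta$, and $\Delta\leq(\gamma/(2k))^2$, this matrix has $\ln c=O(\ln(1/\Delta))$.
In that range, Corollary~\ref{c_angle} and Theorem~\ref{t_5} agree up to a constant factor for every $s<k$.

\section{Comparison to existing work}\label{s_lit}
The closest results are those in \cite{CEMMR,MMM24,Shao25}.

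\paragraph{Randomized methods}
For $s\geq k$, the guarantee (\ref{e_lra}) is due to Musco and Musco \cite{MM15}; see \cite{TW23} for refined
estimates. The table lists the iteration counts for $s<k$, up to constant factors and without the common term
$\epsilon^{-1/2}\ln(mn/(\delta\epsilon))$. Here $\Delta^{(1)}$ is the smallest relative gap between
adjacent dominant singular values, and $\kappa$ is the condition number of the dominant block.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ll}
\hline
Source & Iterations for (\ref{e_lra})\\
\hline
\cite[Section 4.4]{MMM24} & $\epsilon^{-1/2}\,(k-s+1)\,\ln(2/\Delta_k)$\\
\cite[Theorem 1.3]{CEMMR} & $\epsilon^{-1/2}\,(k/s)\,\ln(2\kappa/\Delta^{(1)})$\\
Theorem~\ref{t_3} & $k/s+\epsilon^{-1/2}\min\{(k/s)\ln(2/\Delta_k),\ 1/\Delta_k\}$\\
\hline
\end{tabular}
\end{center}
If $\sigma_i^2=2^{-i}$, the three entries have order $(k-s+1)/\sqrt{\epsilon}$, $k^2/(s\sqrt{\epsilon})$, and
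$k/s+1/\sqrt{\epsilon}$. If a single dominant value is repeated, the second entry is infinite.

The proof in \cite{CEMMR} estimates the smallest singular value of a square Krylov matrix, building on
\cite{Nie22,PV21}. The conjecture in \cite[Section 5]{CEMMR} concerns their Theorems 1.3 and~3.8, which are
iteration counts, and their Theorem~4.1, which is this singular value estimate.
Parts (a) and (b) of Theorem~\ref{t_3} settle the first two, with the logarithm of the inverse gap understood to
be at least one. We bypass the third and make no claim about it. The idea of treating an early Krylov space as a
large starting block, used in Section~\ref{s_p3}, is taken from \cite{MMM24}.

Shao \cite{Shao25} introduced interpolation by matrix polynomials into this problem. For $k=sd$ eigenvalues
in $d$ groups of size $s$ with relative separation $\eta$, Shao bounds the tangent in Theorem~\ref{t_4} by a
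multiple of $(\chi_{\rm mono}\chi_{\rm coef}/\eta)^{d-1}$. The quantities $\chi_{\rm mono}$ and
$\chi_{\rm coef}$ are random, and a bound on them is conjectured. Theorem~\ref{t_4} gives the same power of
$\eta$ unconditionally, with $4k^2\sqrt{s}$ in place of their product. It does not estimate the two quantities
themselves.

Zhang et al.\ \cite{Zhang26} determine the worst-case number of matrix-vector products for low-rank
approximation, over all algorithms and up to logarithmic factors. Theorem~\ref{t_5} applies only to
Krylov spaces, but it captures the logarithmic dependence on $\Delta_k$.

\paragraph{Deterministic methods}
The classical block Lanczos bounds \cite{LZ15,Saad80} need a block at least as large as the targeted
cluster. Massey \cite{Massey} extends \cite{DIKM} to matrices without a gap at index $k$, under a compatibility
condition between $\bX$ and a dominant subspace.

Several of our tools are standard elsewhere. Pick matrices and Blaschke--Potapov products belong to
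tangential interpolation theory \cite{BGR90}, and the first assertion of Theorem~\ref{t_1} is the
Hautus controllability test for a diagonal matrix. Lemma~\ref{l_faber} is a vector-valued use of the Faber
transform \cite{BR09}. Exposing one random row at a time is common in the study of smallest singular values
\cite{RV08}, and the use of fractional moments to control products of heavy-tailed factors is borrowed
from \cite{AM93}.

\section{Auxiliary results}\label{s_aux}
We pass from power series to Krylov vectors (Section~\ref{s_faber}), give two constructions of interpolants
(Section~\ref{s_interp}), and record facts about Gaussian vectors (Section~\ref{s_mom}) and starting spaces
(Section~\ref{s_good}). In this section and in Sections \ref{s_p2} and~\ref{s_p3}, the parameter $\tau$ in
(\ref{e_nodes}) may be any number in $(0,\sigma_k)$, and no gap is assumed unless stated.

\subsection{From power series to Krylov vectors}\label{s_faber}
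If $\phi$ is an odd polynomial of degree at most $2q+1$, applied to the diagonal of $\bSigma$, then
$\bU\phi(\bSigma)\bV^T\bX\ba\in\cK_q$ for all $\ba\in\real^s$. We use the Chebyshev basis
$\phi_{\nu}(\sigma)\equiv2\,T_{2(q-\nu)+1}(\sigma/\tau)$, $0\leq\nu\leq q$. It satisfies
\begin{equation}\label{e_cheb}
\phi_{\nu}(\sigma_i)=z_i^{\,\nu-q-1/2}+z_i^{\,q-\nu+1/2},\qquad1\leq i\leq k,
\end{equation}
and $|\phi_{\nu}(\sigma_i)|\leq2\chi$ for $i>k$. Here $\chi\equiv1$ if $\tau\geq\sigma_{k+1}$, and
$\chi\equiv e^{(2q+1)\alpha_k}$ otherwise.

\begin{lemma}\label{l_faber}
If $\bPi$ is nonsingular, then there is an $m\times k$ matrix $\bY$ with columns in $\cK_q$ such that, for all
$\bw\in\real^k$,
$$\|(\bY-\bU_k)\bw\|_2\leq\chi\,\rho(\bw)\qquad\text{and}\qquad
\|(\bU_k^T\bY-\bI)\bw\|_2\leq\rho(\bw),$$
where $\rho(\bw)\equiv\omega_q\|\bX\|_2\,\|\bPi^{-1/2}\bZ^{q+1/2}\bw\|_2$.
\end{lemma}

\begin{proof}
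For $\nu\geq0$ put $\ba_{\nu}\equiv\bX_k^T\bZ^{\nu}\bPi^{-1}\bZ^{q+1/2}\bw$. By (\ref{e_pick}),
$$\sum_{\nu\geq0}\bZ^{\nu-q-1/2}\bX_k\ba_{\nu}=\bw,\qquad
\sum_{\nu\geq0}\|\ba_{\nu}\|_2^2=\|\bPi^{-1/2}\bZ^{q+1/2}\bw\|_2^2.$$
Define $\bY$ by $\bY\bw\equiv\sum_{\nu=0}^q\bU\phi_{\nu}(\bSigma)\bV^T\bX\ba_{\nu}$, which is linear in $\bw$.
The first identity and (\ref{e_cheb}) give
$$(\bY-\bU_k)\bw=\sum_{\nu\geq0}\bU\bE_{\nu}\bV^T\bX\ba_{\nu},$$
with the $m\times n$ diagonal matrices
$$\bE_{\nu}=\begin{pmatrix}\bZ^{q-\nu+1/2}&\\&\phi_{\nu}(\bSigma_{\perp})\end{pmatrix}\ (\nu\leq q),\qquad
\bE_{\nu}=\begin{pmatrix}-\bZ^{\nu-q-1/2}&\\&\bzero\end{pmatrix}\ (\nu>q).$$
Hence $\sum_{\nu}\|\bE_{\nu}\|_2^2\leq4\chi^2(q+1)+z_k/(1-z_k^2)\leq\chi^2\omega_q^2$, and the
Cauchy--Schwarz inequality proves the first bound. For the second, only the leading $k\times k$ blocks
contribute, and their squared norms sum to at most $\omega_q^2$.
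\end{proof}

\subsection{Cardinal functions}\label{s_interp}
All functions below are rational with real coefficients. Until Section~\ref{s_p4} they have no poles in
the closed unit disk, and $\|\cdot\|_{\infty}$ is the maximum of the two norm over that disk.
The Blaschke factors and the associated distances are
$$b_i(z)\equiv\frac{z-z_i}{1-z_iz},\qquad\beta_{ij}\equiv|b_i(z_j)|=\beta_{ji}<1.$$
We have $\|b_i\|_{\infty}=1$, and $|b_i(z)|$ increases as $z\in(0,1)$ moves away from $z_i$ in either direction.
If $\alpha_i\geq\alpha_j$, then $\cosh\alpha_i\leq e^{\alpha_i-\alpha_j}\cosh\alpha_j$, that is,
$z_i/z_j\leq\sigma_j^2/\sigma_i^2$. Therefore, for all $i$ and $j$,
\begin{equation}\label{e_beta}
\beta_{ij}\geq|z_i-z_j|\geq\max\{z_i,z_j\}\,g_{ij}\geq z_j\,g_{ij}.
\end{equation}
For $j\in\cI\subset\{1,\ldots,k\}$, an $\real^s$-valued function $\bL$ is \textit{cardinal for $j$ in $\cI$} if
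$\bx_j^T\bL(z_j)=1$ and $\bx_i^T\bL(z_i)=0$ for all other $i\in\cI$.

\begin{lemma}\label{l_card}
If $\bPi$ is nonsingular and $\bL$ is cardinal for $j$ in $\{1,\ldots,k\}$, then
$(\bPi^{-1})_{jj}\leq(1-z_j^2)\,\|\bL\|_{\infty}^2$.
\end{lemma}

\begin{proof}
Expand $\bL(z)\,(1-z_j^2)/(1-z_jz)=\sum_{\nu}\ba_{\nu}z^{\nu}$. This function is again cardinal, so
$\sum_{\nu}\bZ^{\nu}\bX_k\ba_{\nu}=\be_j$, the $j$th column of the identity. Parseval's identity gives
$\sum_{\nu}\|\ba_{\nu}\|_2^2\leq(1-z_j^2)\|\bL\|_{\infty}^2$. By (\ref{e_pick}), the minimal norm solution of
the same linear system has squared norm $\be_j^T\bPi^{-1}\be_j$.
\end{proof}
\medskip

The first construction shares the cost of the interpolation conditions among $d$ dimensions.

\begin{lemma}\label{l_det}
Let $\cI$ be the disjoint union of $\{j\}$, $\cD$ and $\cD'$, and let $1\leq d\leq s-|\cD|$.
There is a function $\bff$, determined by the vectors $\bx_i$ with $i\in\cI\setminus\{j\}$, such that
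$$\|\bff\|_{\infty}\leq1,\qquad\bx_i^T\bff(z_i)=0\quad(i\in\cI\setminus\{j\}),\qquad
\|\bff(z_j)\|_2\geq\prod_{i\in\cD'}\beta_{ij}^{1/d}.$$
\end{lemma}

\begin{proof}
Let $\bQ\in\real^{s\times d}$ have orthonormal columns that are orthogonal to all $\bx_i$ with $i\in\cD$.
Start from $\bB(z)=\bI_d$ and process the indices $i\in\cD'$ one by one. Choose a unit vector
$\be\in\real^d$ whose span contains $\bB(z_i)^T\bQ^T\bx_i$, and replace $\bB(z)$ by
$$\bB(z)\,\bigl(\bI-\be\be^T+b_i(z)\,\be\be^T\bigr).$$
Afterwards $\bx_i^T\bQ\bB(z_i)=\bzero$, and later multiplications on the right preserve this relation.
Each new factor is a contraction on the disk and has determinant $b_i(z)$. Thus in the end
$\|\bB\|_{\infty}\leq1$ and
$$\|\bB(z_j)\|_2^d\geq|\det\bB(z_j)|=\prod_{i\in\cD'}\beta_{ij}.$$
Take $\bff(z)=\bQ\bB(z)\bw$, where $\bw$ is a dominant right singular vector of $\bB(z_j)$.
\end{proof}
\medskip

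The second construction adds up to $s$ nodes to a set for which cardinal functions are available.
It is purely algebraic and valid for arbitrary real nodes.

\begin{lemma}\label{l_peel}
Let $\cI$ be the disjoint union of $\{j\}$, $\cN$ and $\cF$, where $|\cN|\leq s-1$. Let $h$ and $b$ be
scalar functions with $h(z_j)\neq0$, $b(z_j)=0$, and $b(z_i)\neq0$ for $i\in\cF$.
For each $i\in\cF'\equiv\{i\in\cF:h(z_i)\neq0\}$ let $\bL_i$ be cardinal for $i$ in $\cF$. Put
$$\bM(z)\equiv h(z)\,\bI_s-\sum_{i\in\cF'}h(z_i)\,\frac{b(z)}{b(z_i)}\,\bL_i(z)\,\bx_i^T,$$
and let $\bw$ be a unit vector orthogonal to $\bM(z_l)^T\bx_l$ for all $l\in\cN$. If $\bx_j^T\bw\neq0$, then
$\bM(z)\bw/(h(z_j)\,\bx_j^T\bw)$ is cardinal for $j$ in $\cI$.
\end{lemma}

\begin{proof}
The vector $\bw$ exists because $|\cN|<s$, and it enforces the conditions for $l\in\cN$.
For $l\in\cF$ the cardinal property gives $\bx_l^T\bM(z_l)=h(z_l)\bx_l^T-h(z_l)\bx_l^T=\bzero$.
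Finally, $\bM(z_j)=h(z_j)\bI_s$.
\end{proof}
\medskip

If the functions $\bL_i$ depend only on the vectors $\bx_l$ with $l\in\cF$, then neither $\bM$ nor $\bw$
depends on $\bx_j$. Whenever we choose vectors or bases, we do so by a fixed measurable rule.

\subsection{Gaussian vectors}\label{s_mom}
For a Gaussian $\bx\in\real^s$ and a fixed unit vector $\bw$,
\begin{equation}\label{e_mom}
\Ex|\bx^T\bw|^{-1/2}\leq2,\qquad
\Ex\left(\frac{\|\bx\|_2}{|\bx^T\bw|}\right)^{1/2}\leq2s^{1/4}.
\end{equation}
The first expectation equals $2^{-1/4}\,\Gamma(1/4)/\sqrt{\pi}<1.73$. Since the length and direction of $\bx$
are independent, it also equals the second expectation times $\Ex\|\bx\|_2^{-1/2}$. The latter is at least
$s^{-1/4}$ by Jensen's inequality.

\subsection{Good starting spaces}\label{s_good}
A subspace $\cB\subset\real^m$ is \textit{$(\ell,L)$-good} if it contains the columns of a matrix $\bQ$ with
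$\ell$ orthonormal columns and $\|(\bU_{\ell}^T\bQ)^{-1}\|_2^2\leq L$. Equivalently, it contains the columns of
$\bU_{\ell}+\bU_{\perp}\bT$ for some $\bT$ with $1+\|\bT\|_2^2\leq L$.
We quote the following result of Musco and Musco \cite{MM15}, in the form given in
\cite[Appendix F]{MMM24} and \cite[Sections 3.1 and 3.4]{CEMMR}. It is needed only for Theorem~\ref{t_3}.

\begin{lemma}\label{l_mm}
Let $\ell$ and $\eta$ be as in part {\rm(a)} or {\rm(b)} of Theorem~\ref{t_3}, and let $\cB$ be $(\ell,L)$-good.
There is an absolute constant $C_0$ such that {\rm(\ref{e_lra})} holds for the matrix $\hat\bU_k$ computed from
$\cB+(\bA\bA^T)\cB+\cdots+(\bA\bA^T)^d\cB$, provided $d\geq C_0\,\eta^{-1/2}\ln(mnL/\epsilon)$.
\end{lemma}
\medskip

We also use that multiplication by $\bA$ does not increase tangents. If $\sigma_{\ell}>0$, then
\begin{equation}\label{e_mult}
\bA\,(\bV_{\ell}+\bV_{\perp}\bT)\,\bSigma_{\ell}^{-1}=\bU_{\ell}+\bU_{\perp}\bT',\qquad
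\|\bT'\|_{2,F}\leq\|\bT\|_{2,F},
\end{equation}
where $\bT'=\bSigma_{\perp}\bT\bSigma_{\ell}^{-1}$.

\section{Proof of Theorem~\ref{t_1}}\label{s_p1}
We first characterize the null space of $\bPi$ and then apply Lemma~\ref{l_faber}.

\paragraph{The singular case}
By (\ref{e_pick}), $\bw^T\bPi\bw=0$ if and only if $\sum_iw_iz_i^{\nu}\bx_i=\bzero$ for all $\nu\geq0$.
Vandermonde matrices with distinct nodes are nonsingular, so this is equivalent to
$\sum_{i:\,\sigma_i=\sigma}w_i\bx_i=\bzero$ for every $\sigma$. This proves the criterion.
For such a $\bw\neq\bzero$ and all $\nu$,
$$(\bU_k\bw)^T(\bA\bA^T)^{\nu}\bA\bX=\sum_{i\leq k}w_i\,\sigma_i^{2\nu+1}\bx_i^T=\bzero,$$
so $\bU_k\bw$ is orthogonal to every $\cK_q$.

\paragraph{The nonsingular case}
Since $\tau=\sigma_{k+1}$, Lemma~\ref{l_faber} holds with $\chi=1$. For every vector $\by$,
$$\|(\bI-\cP_q)\bU_k\bC\by\|_2\leq\|(\bU_k-\bY)\bC\by\|_2\leq
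\omega_q\|\bX\|_2\,\|\bPi^{-1/2}\bZ^{q+1/2}\bC\by\|_2.$$
Maximizing over unit vectors $\by$ gives the two norm bound. Summing the squares over the columns of the identity
gives the Frobenius norm bound.

\section{Proof of Theorem~\ref{t_2}}\label{s_p2}
The core of the paper is the following estimate for the inverse of the Pick matrix.

\begin{lemma}\label{l_main}
Let $0<\tau<\sigma_k$, and let $\bX$, $t$ and $G_j$ be as in either part of Theorem~\ref{t_2}.
With probability at least $1-\delta$, the matrix $\bPi$ is nonsingular and
\begin{equation}\label{e_main}
\|\bX\|_2\,\sum_{j=1}^kz_j^{\,t}\,G_j\left(\frac{(\bPi^{-1})_{jj}}{1-z_j^2}\right)^{1/2}\leq c.
\end{equation}
\end{lemma}

Theorem~\ref{t_2} follows at once. On the event (\ref{e_main}), Theorem~\ref{t_1} with $\bC=\be_j$ gives
$$|\sin\bTheta(\cK_q,\bu_j)|\leq\omega_q\|\bX\|_2\,z_j^{\,q+1/2}\,(\bPi^{-1})_{jj}^{1/2}
\leq c_j\,\omega_q\,\frac{z_j^{\,q-t+1/2}}{G_j},$$
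with numbers $c_j\geq0$ that sum to at most $c$. Moreover,
$\|\sin\bTheta(\cK_q,\bU_k)\|_F\leq\sum_j|\sin\bTheta(\cK_q,\bu_j)|$.

It remains to prove Lemma~\ref{l_main}. Almost surely any $s$ of the vectors $\bx_i$ are linearly independent, so
$\bPi$ is nonsingular by the criterion in Section~\ref{s_p1}, which holds for every $\tau$.
For each $j$ we construct a function $\bL$ that is cardinal for $j$ in $\{1,\ldots,k\}$ and for which
\begin{equation}\label{e_W}
W_j\equiv z_j^{\,t}\,G_j\,\|\bL\|_{\infty}\qquad\text{satisfies}\qquad\Ex W_j^{1/2}\leq4ks^{1/4}.
\end{equation}

\paragraph{The two easy cases}
For the second part of Theorem~\ref{t_2}, apply Lemma~\ref{l_det} with $\cD=\emptyset$ and $d=s$. By
(\ref{e_beta}), $\|\bff(z_j)\|_2\geq z_j^{\,t}G_j$. For the first part with $k\leq s$, let $\bff$ be a constant
unit vector orthogonal to all $\bx_i$ with $i\leq k$ and $i\neq j$. In both cases
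$\bL=\bff/(\bx_j^T\bff(z_j))$ gives $W_j\leq1/|\bx_j^T\bw|$, where $\bw=\bff(z_j)/\|\bff(z_j)\|_2$ is
independent of $\bx_j$. Then (\ref{e_mom}) implies (\ref{e_W}).
From now on let $k>s$, with $t$ and $G_j$ as in (\ref{e_G}).

\paragraph{Separating near and far nodes}
Fix $j$, and let $\beta_j(1)\leq\cdots\leq\beta_j(k-1)$ be the numbers $\beta_{ij}$, $i\neq j$, in increasing
order. Let $\cN$ consist of indices that realize the first $s-1$ of them, and let $\cF$ consist of the other
$k-s$ indices. The assumption on multiplicities gives $\beta_j(s)>0$. Since a termwise inequality survives
sorting, (\ref{e_beta}) implies
\begin{equation}\label{e_sorted}
\beta_j(l)\geq z_j\,g_j(l),\qquad1\leq l\leq k-1.
\end{equation}

\paragraph{Placing the zeros}
Order $\cF$ by increasing index, let $\cR$ consist of its $p$th, $2p$th, $\ldots$ elements, and set
$$h(z)\equiv\prod_{l\in\cR}b_l(z).$$
Then $|\cR|=t-1$ and $\|h\|_{\infty}=1$. Any $rp$ consecutive elements of $\cF$ contain exactly $r$
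elements of $\cR$.

For any index $i\leq k$, the distances $\beta_{il}$ are monotone in $l$ on each side of $i$. Merging the two sides,
we can list $\cF$ in order of increasing distance from $z_i$ so that every initial segment of the list consists of
consecutive elements of $\cF$. If $i\in\cF$, the list can start with $i$. Consequently,
\begin{equation}\label{e_pos}
\text{the $r$th element of $\cR$ in this list has its position in }\ \bigl((r-1)p,\ rp\bigr],
\end{equation}
for $1\leq r\leq t-1$. We use both ends of this interval.

\paragraph{The function $h$ is not too small at $z_j$}
For $i=j$, the distances in the list are $\beta_j(s),\ldots,\beta_j(k-1)$. The left end in (\ref{e_pos}) gives
\begin{equation}\label{e_hj}
|h(z_j)|\geq\prod_{r=0}^{t-2}\beta_j(s+rp)>0.
\end{equation}

\paragraph{The function $h$ is small at the far nodes}
Let $i\in\cF$, and let $0=\rho_1\leq\rho_2\leq\cdots\leq\rho_{|\cF|}<1$ be the distances in its list.
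The right end in (\ref{e_pos}) gives $|h(z_i)|\leq\prod_{r=1}^{t-1}\rho_{rp}$.
Because $|\cF|<tp$, the positions beyond $p$ fall into the $t-1$ groups $(rp,(r+1)p]$, $1\leq r\leq t-1$.
Group $r$ has at most $p$ members, each with distance at least $\rho_{rp}$. Hence
\begin{equation}\label{e_hi}
\prod_{l>p}\rho_l^{1/p}\geq\prod_{r=1}^{t-1}\rho_{rp}\geq|h(z_i)|.
\end{equation}
Apply Lemma~\ref{l_det} to the index $i$ in the set $\cF$, with $d=p$, and with $\cD$ consisting of the indices
in positions $2,\ldots,\min\{p,|\cF|\}$. This is allowed because $2p-1\leq s$. By (\ref{e_hi}), the resulting
function satisfies $\|\bff_i(z_i)\|_2\geq|h(z_i)|$.

If $h(z_i)\neq0$, put $\bw_i\equiv\bff_i(z_i)/\|\bff_i(z_i)\|_2$, which is independent of $\bx_i$.
Almost surely $\bL_i\equiv\bff_i/(\bx_i^T\bff_i(z_i))$ is defined. It is cardinal for $i$ in $\cF$, and
\begin{equation}\label{e_Li}
|h(z_i)|\,\|\bL_i\|_{\infty}\leq\frac{1}{|\bx_i^T\bw_i|}.
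\end{equation}
Thus $h$ cancels all dependence on the spacing of the far nodes.

\paragraph{Assembling the cardinal function}
Apply Lemma~\ref{l_peel} with $h$, $b=b_j$ and these functions $\bL_i$. Since $|b_j(z_i)|\geq\beta_j(s)$ for
$i\in\cF$, inequality (\ref{e_Li}) yields
$$\|\bM\|_{\infty}\leq\frac{1}{\beta_j(s)}\left(1+\sum_{i\in\cF'}\frac{\|\bx_i\|_2}{|\bx_i^T\bw_i|}\right).$$
Let $\bL$ be the cardinal function from Lemma~\ref{l_peel}. With (\ref{e_sorted}) and (\ref{e_hj}) we obtain
$$W_j\leq\frac{1}{|\bx_j^T\bw|}\left(1+\sum_{i\in\cF'}\frac{\|\bx_i\|_2}{|\bx_i^T\bw_i|}\right).$$
Neither $\bw$ nor the parenthesis depends on $\bx_j$, and the set $\cF'$ is deterministic.
Take square roots, integrate over $\bx_j$ first, and use the subadditivity of the square root. By (\ref{e_mom}),
$$\Ex W_j^{1/2}\leq2\,\bigl(1+2(k-1)s^{1/4}\bigr)\leq4ks^{1/4},$$
which is (\ref{e_W}).

\paragraph{From moments to probabilities}
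By Markov's inequality, each of the two bounds
$$\sum_{j=1}^kW_j\leq\Bigl(\sum_{j=1}^kW_j^{1/2}\Bigr)^2\leq\frac{64\,k^4\sqrt{s}}{\delta^2},\qquad
\|\bX\|_2^2\leq\|\bX\|_F^2\leq\frac{2ns}{\delta}$$
fails with probability at most $\delta/2$. Lemma~\ref{l_card} and $64\sqrt{2}<91$ give (\ref{e_main}).
This completes the proofs of Lemma~\ref{l_main} and Theorem~\ref{t_2}.

\section{Proofs of Corollary~\ref{c_angle} and Theorem~\ref{t_3}}\label{s_p3}
We bound $G_j$ in terms of $\Delta_k$ (Section~\ref{s_Gj}), count iterations (Section~\ref{s_count}),
and then move $\tau$ to remove the gap (Section~\ref{s_nogap}). Throughout, $t$ and $G_j$ are those of the first
part of Theorem~\ref{t_2}.

\subsection{A lower bound for the product of distances}\label{s_Gj}
\begin{lemma}\label{l_G}
If $\Delta_k>0$, then $G_j\geq e^{-\Lambda_k}$ for $1\leq j\leq k$.
\end{lemma}

\begin{proof}
We may assume $k>s$. Let $g=g_j(l)$. There are $l+1$ indices $i\leq k$, including $j$, with
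$1-g\leq\sigma_i^2/\sigma_j^2\leq1/(1-g)$. The smallest and the largest of them differ by at least $l$, so
$(1-g)^2\leq(1-\Delta_k)^{\lfloor l/s\rfloor}\leq e^{-\Delta_k\lfloor l/s\rfloor}$.
For $l=s+rp$ we have $\lfloor l/s\rfloor\geq(r+1)/2$. With the decreasing function
$\psi(y)\equiv-\ln(1-e^{-y})$ this gives
$$\ln\frac{1}{G_j}\leq\psi(\Delta_k/4)+\sum_{r=1}^{t-1}\psi(r\Delta_k/4).$$
From $\psi(y)\leq\ln(1+1/y)$, the right side is at most $t\ln(5/\Delta_k)$. From
$\int_0^{\infty}\psi=\pi^2/6$, it is also at most $2\,(4/\Delta_k)\,\pi^2/6<14/\Delta_k$.
\end{proof}

\subsection{Counting iterations}\label{s_count}
\begin{lemma}\label{l_count}
Let $0<\tau<\sigma_k$, $\Delta_k>0$, and $0<\epsilon<1$. If {\rm(\ref{e_main})} holds and
$q\geq\max\{4k/s,\ 2(\Lambda_k+\ln(3c/\epsilon))/\alpha_k\}$, then
$$\omega_q\,\|\bX\|_2\,\|\bPi^{-1/2}\bZ^{q+1/2}\|_F\leq\epsilon.$$
\end{lemma}

\begin{proof}
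Bound the Frobenius norm by the sum of the column norms. By (\ref{e_main}) and Lemma~\ref{l_G}, the left side
is at most
$$c\,e^{\Lambda_k}\max_j\ \omega_q\,(1-z_j^2)^{1/2}\,z_j^{\,q-t+1/2}.$$
We have $z_k/(1-z_k^2)=1/(2\sinh2\alpha_k)\leq1/(4\alpha_k)\leq q$, hence $\omega_q^2\leq5(q+1)$.
Also $1-z_j^2\leq4\alpha_j$, and $q\geq2t$ gives $q-t+1/2\geq(q+1)/2$. With $y=(q+1)\alpha_j$, the expression
under the maximum is therefore at most
$$\sqrt{20y}\;e^{-y}\leq3e^{-y/2}\leq3e^{-q\alpha_k/2}\leq\epsilon\,e^{-\Lambda_k}/c.$$
\end{proof}

Corollary~\ref{c_angle} follows from Theorem~\ref{t_1} and Lemmas \ref{l_main} and~\ref{l_count}, with
$\tau=\sigma_{k+1}$ and $\alpha_k\geq\min\{\sqrt{\gamma},1\}$.

\subsection{Concluding the proof of Theorem~\ref{t_3}}\label{s_nogap}
We apply the preceding lemmas with $\ell$ in place of $k$ and with $\tau=\sigma_{\ell}/(1+\eta)$, so that
$\sqrt{\eta}\leq\alpha_{\ell}\leq\sqrt{2\eta}$.

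\paragraph{An early Krylov space is good}
Let $q_0$ be the smallest integer with
$$q_0\geq\max\{4\ell/s,\ 2(\Lambda_{\ell}+\ln6c)/\sqrt{\eta}\}.$$
By Lemmas \ref{l_faber}, \ref{l_main} and~\ref{l_count}, with probability at least $1-\delta$ the space
$\cK_{q_0}$ contains the columns of a matrix $\bY$ with
$$\|\bU_{\ell}^T\bY-\bI\|_2\leq\tfrac12,\qquad\|\bU_{\perp}^T\bY\|_2\leq\tfrac12\,e^{(2q_0+1)\alpha_{\ell}}.$$
Thus $\bY(\bU_{\ell}^T\bY)^{-1}=\bU_{\ell}+\bU_{\perp}\bT$ with $\|\bT\|_2\leq e^{(2q_0+1)\sqrt{2\eta}}$.
Hence $\cK_{q_0}$ is $(\ell,L)$-good with $\ln L=O(1+q_0\sqrt{\eta})$.

\paragraph{The remaining iterations}
For $\cB=\cK_{q_0}$, the space in Lemma~\ref{l_mm} is $\cK_{q_0+d}$, and the lemma requires
$d\geq C_1\bigl(q_0+\eta^{-1/2}\ln(mn/\epsilon)\bigr)$ for an absolute constant $C_1$.
Since $\ln c=O(\ln(mn/\delta))$, this proves the theorem for the starting block $\bA\bX$.

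\paragraph{The starting block $\bOmega$}
Apply the first paragraph to $\tilde\bA\equiv(\bA\bA^T)^{1/2}$ and $\bX=\bOmega$. This matrix has the same left
singular vectors and nonzero singular values as $\bA$. We obtain an $(\ell,L)$-good space spanned by the blocks
$(\bA\bA^T)^{\nu}\tilde\bA\bOmega$, $0\leq\nu\leq q_0$. By (\ref{e_mult}), its image under $\tilde\bA$ is also
$(\ell,L)$-good. That image lies in the span of the blocks $(\bA\bA^T)^{\nu}\bOmega$, $0\leq\nu\leq q_0+1$.
Take this span as $\cB$ in Lemma~\ref{l_mm}.

\section{Proof of Theorem~\ref{t_4}}\label{s_p4}
In this section $\bV=(\bV_k\ \ \bV_{\perp})$ is an orthogonal eigenvector matrix of $\bH$, the nodes are the
eigenvalues $\lambda_i$, and $\|\cdot\|_{\infty}$ is the maximum over the given interval of length $D$.
Put $K\equiv2ks^{1/4}\eta^{-1/2}$.

\paragraph{Cardinal polynomials by induction}
We claim that for every $r\geq1$, every $\cI\subset\{1,\ldots,k\}$ with $|\cI|\leq rs$, and every $j\in\cI$, there
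is almost surely a polynomial $\bL$ of degree less than $r$ that is cardinal for $j$ in $\cI$, depends only on the
$\bx_i$ with $i\in\cI$, and satisfies
\begin{equation}\label{e_ind}
\Ex\|\bL\|_{\infty}^{1/2}\leq2K^{r-1},\qquad
\Ex\bigl(\|\bx_j\|_2\|\bL\|_{\infty}\bigr)^{1/2}\leq2s^{1/4}K^{r-1}.
\end{equation}
Let $\cN$ consist of the $\min\{s,|\cI|\}-1$ other indices in $\cI$ whose nodes are closest to $\lambda_j$, and
let $\cF$ be the rest. Then $|\cF|\leq(r-1)s$, and $|\lambda_i-\lambda_j|\geq\eta D$ for $i\in\cF$.
Use Lemma~\ref{l_peel} with $h=1$ and $b(\lambda)=\lambda-\lambda_j$.

If $\cF$ is empty, in particular if $r=1$, then $\bM=\bI_s$. Otherwise take the $\bL_i$ from the induction
hypothesis. Then $\bM$ has degree less than $r$, and
$\|\bM\|_{\infty}\leq1+\eta^{-1}\sum_{i\in\cF}\|\bx_i\|_2\|\bL_i\|_{\infty}$. Hence
$$\Ex\|\bM\|_{\infty}^{1/2}\leq1+(k-1)\,\eta^{-1/2}\,2s^{1/4}K^{r-2}\leq K^{r-1}.$$
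In both cases $\|\bL\|_{\infty}\leq\|\bM\|_{\infty}/|\bx_j^T\bw|$, with $\bM$ and $\bw$ independent of $\bx_j$.
Now (\ref{e_mom}) gives (\ref{e_ind}).

\paragraph{Bounding the tangents}
Let $\bL_j(\lambda)=\sum_{\nu<d}\ba_{j\nu}\lambda^{\nu}$ be the polynomial for $j$ in $\{1,\ldots,k\}$ with $r=d$.
The vectors $\sum_{\nu}\bH^{\nu}\bX\ba_{j\nu}\in\cK$ are the columns of $\bV_k+\bV_{\perp}\bT$, where $\bT$ has
entries $\bx_i^T\bL_j(\lambda_i)$, $i>k$. Enlarging a space does not increase its angles to $\range(\bV_k)$, so
$\|\tan\bTheta(\cK,\bV_k)\|_F\leq\|\bT\|_F$.

Conditionally on $\bx_1,\ldots,\bx_k$, the expectation of $\|\bT\be_j\|_2^2$ is at most
$n\|\bL_j\|_{\infty}^2$. By Jensen's inequality and (\ref{e_ind}),
$$\Ex\|\bT\|_F^{1/2}\leq\sum_{j=1}^k\Ex\|\bT\be_j\|_2^{1/2}\leq2k\,n^{1/4}K^{d-1}.$$
Markov's inequality gives the bound. The last assertion follows from (\ref{e_mult}), because
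$\bA\cK=\cK_{d-1}$ for $\bH=\bA^T\bA$.

\section{Proof of Theorem~\ref{t_5}}\label{s_p5}
The matrix has a tight dominant cluster, and its remaining singular values fill out a Chebyshev grid.

\paragraph{The dominant singular values}
Let $\tau=\sigma_{k+1}=1$ and $\cosh\alpha=1+\gamma$, so $\sqrt{\gamma}\leq\alpha\leq\sqrt{2\gamma}$. Put
$\eta\equiv2k\Delta/(\gamma s)\leq\sqrt{\Delta}<1$, and
$$\alpha_i\equiv\alpha\,\bigl(1+\eta\,(k-i)/k\bigr),\qquad\sigma_i\equiv\cosh\alpha_i,\qquad1\leq i\leq k.$$
Since $\tanh\alpha\geq\alpha/\cosh\alpha\geq\alpha/2$, we have
$\ln(\sigma_i^2/\sigma_{i+s}^2)\geq2\tanh(\alpha)\,\alpha\eta s/k\geq2\Delta$.
Thus $\Delta_k\geq1-e^{-2\Delta}\geq\Delta$. The convexity of $\sinh$ on $[0,\infty)$ gives
\begin{equation}\label{e_tight}
\beta_{ik}=\frac{\sinh(\alpha_i-\alpha)}{\sinh(\alpha_i+\alpha)}\leq\frac{\alpha_i-\alpha}{\alpha_i+\alpha}
\leq\sqrt{\Delta}.
\end{equation}

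\paragraph{The remaining singular values}
Set
$$N\equiv\left\lceil\frac{1}{\sqrt{\gamma}}\max\left\{\frac{4ks}{\delta\epsilon^2},\ k\ln\frac{1}{\Delta}\right\}
\right\rceil,\qquad
\mu\equiv\left\lceil\bigl(\sqrt{s}+1+\sqrt{2\ln(2N/\delta)}\,\bigr)^2\right\rceil.$$
After $\sigma_{k+1}$, append the values $\xi_l\equiv\cos\bigl((2l-1)\pi/(4N)\bigr)$, $1\leq l\leq N$, each with
multiplicity $\mu$. Let $\bA$ be the diagonal matrix of order $k+1+N\mu$ with these singular values.

The smallest singular value of a $\mu\times s$ Gaussian matrix is less than $\sqrt{\mu}-\sqrt{s}-u$ with
probability at most $e^{-u^2/2}$ \cite[Theorem II.13]{DS01}. Hence, with probability at least $1-\delta$, the rows
of $\bX$ that belong to each $\xi_l$ form a block with smallest singular value at least one, and
$\|\bX_k\|_F^2\leq2ks/\delta$. We work on this event, with $q$ as in the theorem. In particular, $q<N$.

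\paragraph{Krylov vectors have small coefficients}
Every $\by\in\cK_q$ has entries $y_i=\bx_i^T\bPhi(\sigma_i)$, where $\bPhi=\sum_{\nu=0}^q\phi_{\nu}\ba_{\nu}$ for
some $\ba_{\nu}\in\real^s$. The discrete orthogonality relation
$\sum_{l=1}^NT_{2a+1}(\xi_l)\,T_{2a'+1}(\xi_l)=(N/2)\,\delta_{aa'}$, for $0\leq a,a'<N$, gives
$$\|\by\|_2^2\geq\sum_{l=1}^N\|\bPhi(\xi_l)\|_2^2=2N\sum_{\nu=0}^q\|\ba_{\nu}\|_2^2.$$
By (\ref{e_cheb}), $y_i=z_i^{-q-1/2}\,\bx_i^T\bff(z_i)$ for $i\leq k$, where
$\bff(z)\equiv\sum_{\nu=0}^q(z^{\nu}+z^{2q+1-\nu})\,\ba_{\nu}$.
Let $H^2$ be the Hilbert space of power series with square summable coefficients in $\real^s$. Then
$\|\bff\|_{H^2}\leq\|\by\|_2/\sqrt{N}$.

\paragraph{A direction that is missed}
Let $r\equiv\lfloor(k-1)/s\rfloor\geq k/(2s)$. Multiplication by $b_k^r$ is an isometry of $H^2$, and its range has
codimension $rs<k$. Hence there is a unit vector $\bw\in\real^k$, independent of $\by$, with
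$\sum_iw_iz_i^{-q-1/2}\,\bx_i^T\bff_0(z_i)=0$ for all $\bff_0$ orthogonal to $b_k^rH^2$.
Decompose $\bff=\bff_0+b_k^r\bff_1$ orthogonally. Then
$\|\bff_1(z_i)\|_2\leq\|\bff\|_{H^2}/(1-z_k^2)^{1/2}$, and (\ref{e_tight}) gives
$$|\bw^T\bU_k^T\by|\leq e^{(2q+1)\alpha_1}\,\Delta^{r/2}\ \frac{\|\bX_k\|_F}{\sqrt{N(1-z_k^2)}}\ \|\by\|_2.$$
The assumption on $q$ and $\alpha_1\leq2\sqrt{2\gamma}$ imply $e^{(2q+1)\alpha_1}\Delta^{r/2}\leq1$.
Since $1-z_k^2\geq1-e^{-4\sqrt{\gamma}}\geq\sqrt{\gamma}/2$, the fraction is at most $\epsilon$.
Therefore $\|\cP_q\bU_k\bw\|_2\leq\epsilon$, which proves the theorem.

\section{Conclusions and open problems}\label{s_conc}
The rank requirement of \cite{DIKM} can be replaced by the nonsingularity of a Pick matrix, and no weaker
condition allows convergence. For Gaussian starting guesses of any width, the iteration count is governed by the
gap of order $s$ and is independent of the condition number. Three questions remain.
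\begin{enumerate}
\item What is the smallest number of factors in $G_j$?

Theorem~\ref{t_2} uses about $2k/s$ factors and has a polynomial constant $c$, which we have not optimized.
Theorem~\ref{t_4} has the exponent $\lceil k/s\rceil-1$, but its constant is exponential in $k/s$.
We do not know whether both advantages can be combined.

\item Which other starting guesses admit such bounds?

Theorem~\ref{t_1} holds for all $\bX$, but Lemma~\ref{l_main} uses the independence of the rows of $\bV^T\bX$.
Sign matrices and sparse embeddings lack this property in general.

\item Does the insensitivity to clusters of size at most $s$ persist in finite precision and under restarting?
\end{enumerate}

\end{document}
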